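\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbf{St}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ocl}{\Omega^2_{\mathrm{cl}}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
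\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}
\newtheorem{fc}[theorem]{Filling condition}

\begin{document}

\title[Multiple Lie groupoids]{The structure of multiple Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all $n$-fold Lie groupoids that satisfy the filling
condition, for every $n$. Such a groupoid has a `diagonal'
differentiable $n$-stack, and it is the same thing as a factorization
of this stack. For $n=2$ this answers the question of Brown and
Mackenzie in the smooth setting. We then prove that every
differentiable $n$-stack can be factorized, and deduce that strict,
finite-dimensional $n$-fold Lie groupoids model the whole homotopy
theory of differentiable $n$-stacks. Finally, we show that symplectic
$n$-fold groupoids are the Lagrangian factorizations of $n$-shifted
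symplectic stacks, and we determine which $2$-shifted symplectic
stacks come from symplectic double groupoids.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the structure of the $n$-fold Lie groupoids that
satisfy a filling condition, and uses the answer to strictify higher
Lie groupoids. For $n=2$ the structure problem goes back to the paper
of Brown and Mackenzie on double Lie groupoids \cite[p.~271]{BM}.

Multiple groupoids are due to Ehresmann \cite{E}. An $n$-fold Lie
groupoid $X$ has a manifold $X_S$ of boxes for each set of directions
$S\subseteq N:=\{1,\dots,n\}$. Boxes can be composed in each of their
directions, and the groupoid axioms and interchange laws hold
strictly. Double Lie groupoids occur in the integration of Poisson
groups \cite{LW}, in second-order geometry \cite{Ma} and in
generalized K\"ahler geometry \cite{AGJ}. We assume the following.

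\begin{fc}\label{filling}
For every nonempty $S\subseteq N$, the \emph{corner map}
$X_S\to\lim_{R\subsetneq S}X_R$, which sends a box to its faces
through the source vertex, is a surjective submersion.
\end{fc}

For $n=2$ this is part of Mackenzie's definition of a double Lie
groupoid \cite{Ma}. We do not treat the weaker notion in which the
corner maps are only required to be submersions.

Structure theorems for double Lie groupoids are known for the vacant
ones \cite{Ma}, the locally trivial ones \cite{BM}, and the slim ones
with proper core action \cite{AOT}. The last result builds on the work
of Andruskiewitsch and Natale \cite{AN}, which is also our starting
point. They proved that a discrete double groupoid is an abelian
extension of a slim one, and that a slim one with the filling
condition amounts to a factorization $\D=j(\Vc)i(\Hc)$ of a diagonal
groupoid. Neither step survives in general for manifolds, because the
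slim quotient and the diagonal groupoid are both singular. We avoid
the first step altogether, and let the diagonal be a stack.

\medbreak
Here is the main result; precise definitions are given in the text.
Write $|X|$ for the quotient stack of $X$ by all its $n$ groupoid
structures, and call it the \emph{diagonal} of $X$. Let $X^S$ be the
$|S|$-fold groupoid formed by the directions in $S$. An
\emph{$n$-fold factorization} of a stack $\M$ is a cube of stacks
$(C_S)_{S\subseteq N}$ with $C_N=\M$, in which $C_S$ is a
differentiable $|S|$-stack and each map
\[
C_S\longrightarrow\lim_{R\supsetneq S}C_R,\qquad S\neq N,
\]
is a \emph{cover}, that is, a surjective submersion of stacks.

\begin{mtheorem}\label{main}
In this statement all multiple Lie groupoids satisfy the filling
condition \ref{filling}.

\smallskip
(a) The assignment $X\mapsto(|X^S|)_{S\subseteq N}$ is an equivalence
between $n$-fold Lie groupoids and $n$-fold factorizations.

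\smallskip
(b) Every Lie $n$-groupoid is Morita equivalent to an $n$-fold Lie
groupoid, and conversely, by functorial constructions. The functor
$X\mapsto|X|$ exhibits the $\infty$-category of differentiable
$n$-stacks as the localization of the category of $n$-fold Lie
groupoids at the Morita equivalences.

\smallskip
(c) Multiplicative symplectic forms on $X$ correspond bijectively to
Lagrangian structures on its factorization. In particular they make
$|X|$ an $n$-shifted symplectic stack.

\smallskip
(d) A $2$-shifted symplectic differentiable $2$-stack is the diagonal
of a symplectic double groupoid if and only if it has a Lagrangian
cover by a differentiable $1$-stack.
\end{mtheorem}

Part (a) is Theorem \ref{structure}. Part (b) consists of Propositions
\ref{box} and \ref{codiag} and Theorem \ref{localization}. Parts (c)
and (d) are Theorems \ref{symplectic} and \ref{existence}.

\medbreak
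For $n=2$, part (a) says that every double Lie groupoid comes from a
factorization $\D=j(\Vc)i(\Hc)$ of a stacky Lie groupoid. No slimness,
properness or regularity is assumed.

Part (b) is a smooth counterpart of Loday's theorem on homotopy
$n$-types \cite{Lo}; see \cite{BCD,CHR,BP} for other discrete
versions. It contrasts with the globular theory, where strictification
fails in finite dimensions. The known models of the string $2$-group
are strict and infinite-dimensional \cite{BCSS}, or weak and
finite-dimensional \cite{SP}. In Example \ref{string} its classifying
stack is presented by a strict double Lie groupoid of dimension
$3\dim G+1$. The passage from double Lie groupoids to Lie
$2$-groupoids was found by Mehta and Tang \cite{MT}, and extended to
generalized morphisms by \'Alvarez, Krishna and Ronchi \cite{AKR}.
Part (b) provides this passage for all $n$ and inverts it.

For $n=2$, part (c) is a global form of the correspondence between Lie
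bialgebroids and Manin triples \cite{LWX}. The case $n=1$ is known;
see \cite{Sa}. It is also known that a symplectic double groupoid
gives a symplectic $2$-groupoid \cite{MT,CZ}, and that suitable Manin
triples in transitive Courant algebroids give symplectic double
groupoids \cite{Al}. By part (d), neither a complementary Lagrangian
nor any completeness is needed for existence; see Example \ref{BD}.

\medbreak
Several ideas are borrowed. The use of cubes of spaces comes from
\cite{Lo}. The surjectivity condition on a cube is that of the higher
extensions of categorical algebra, whose relation with simplicial
resolutions is studied in \cite{EGV}. The inductive definition of
$k$-stacks follows Simpson \cite{Si}, and their comparison with Kan
simplicial objects is due to Pridham \cite{Pr}, and to Zhu \cite{Z}
for Lie $2$-groupoids. The duality of cubes in Section \ref{sec-symp}
is that of algebraic Poincar\'e $n$-ads \cite{Ra}.

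\medbreak
Section \ref{sec-prel} sets up covers and multiple groupoids. The
structure theorem is proved in Section \ref{sec-structure} and
strictification in Section \ref{sec-strict}. Section \ref{sec-symp}
deals with cohomology and symplectic forms. The Appendix constructs
the tangent complexes used there.

\subsection*{Notation}
Manifolds are Hausdorff and second countable. Their components are
finite-dimensional, but may have different dimensions. A \emph{stack}
is a sheaf of spaces on the category of manifolds with open coverings.
Stacks form an $\infty$-topos $\St$, which contains manifolds as a
full subcategory. All limits and colimits are taken in the
$\infty$-categorical sense, and $|Z|$ is the colimit of a
(multi)simplicial object $Z$.

A simplicial object $Z$ is a \emph{groupoid object} if
$Z_{[k]}\simeq Z_A\times_{Z_v}Z_B$ whenever $[k]=A\cup B$ and
$A\cap B=\{v\}$. We use the following standard facts.
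\begin{enumerate}
\item[(T1)] Colimits in $\St$ are stable under base change. The
\v Cech nerve is an equivalence from effective epimorphisms to
groupoid objects, with inverse $Z\mapsto(Z_0\to|Z|)$. The same holds,
pointwise, for diagrams of stacks \cite[\S\S6.1, 6.2.3]{Lu}.
\item[(T2)] The stalks at the origins of the spaces $\R^m$ preserve
colimits and finite limits, and jointly detect equivalences and
effective epimorphisms \cite[Appendix A]{ADH}. Hence a hypercover of a
stack has that stack as its colimit \cite[\S6.5.3]{Lu}.
\end{enumerate}

\section{Differentiable stacks and multiple groupoids}\label{sec-prel}

\subsection{Covers}

For maps $\X\to\Y$ and $T\to\Y$ we put $\X_T=\X\times_\Y T$.

\begin{definition}
A \emph{$(-1)$-cover} is an equivalence. For $k\ge0$, a map
$\X\to\Y$ is a \emph{$k$-cover} if, for every manifold $T$ over $\Y$,
there are a manifold $U$ and a $(k-1)$-cover $U\to\X_T$ such that
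$U\to T$ is a surjective submersion. A \emph{cover} is a $k$-cover for
some $k$. A (differentiable) \emph{$k$-stack} is a stack that receives
a $(k-1)$-cover from a manifold, called an \emph{atlas}.
\end{definition}

Thus $0$-stacks are manifolds, $0$-covers are representable surjective
submersions, and $1$-stacks are the quotient stacks of Lie groupoids.

\begin{lemma}\label{covers}
Let $f:\X\to\Y$ and $g:\Y\to\Z$ be maps of stacks, and let $k\geq0$.
\begin{enumerate}
\item[(i)] A $k$-cover is an effective epimorphism and a
$(k+1)$-cover. The $k$-covers are stable under base change,
composition and countable coproducts.
\item[(ii)] If $f$ is a $k$-cover and $\Y$ is a $k$-stack, then $\X$
is a $k$-stack.
\item[(iii)] If the base change of $f$ along an effective epimorphism
is a $k$-cover, then so is $f$.
\item[(iv)] If $f$ is a $(k-1)$-cover and $gf$ is a $k$-cover, then
$g$ is a $k$-cover.
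\item[(v)] A cover between manifolds is a surjective submersion. More
generally, a cover from a $k$-stack to a $(k+1)$-stack is a $k$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(i), (ii). Only composition and coproducts need comment, and we use
induction on $k$. Let $f$ be a $k$-cover and $V\to\Y$ a $(k-1)$-cover
from a manifold. Choose a $(k-1)$-cover $U\to\X_V$ with $U\to V$ a
surjective submersion. Then $U\to\X_V\to\X$ is a $(k-1)$-cover. This
gives (ii). Applied after base change to a manifold over $\Z$, it
gives stability under composition. For coproducts, note that a
manifold mapping to $\coprod\Y_j$ is the disjoint union of open
subsets mapping to the $\Y_j$.

(iii). A manifold $T$ over $\Y$ has a countable open covering
$(T_j)$ such that each $\X_{T_j}\to T_j$ is a $k$-cover. If $k=0$, the
manifolds $\X_{T_j}$ glue to a manifold, which is Hausdorff because
$T$ and the $\X_{T_j}$ are. If $k\ge1$, choose $U_j\to\X_{T_j}$ as in
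the definition and use
$\coprod U_j\to\coprod\X_{T_j}\to\X_T$. The second map is a $0$-cover,
so the composite is a $(k-1)$-cover.

(iv). Given $T\to\Z$, compose the map $U\to\X_T$ provided by $gf$ with
$\X_T\to\Y_T$.

(v). Let $X\to T$ be a $k$-cover of manifolds and take $U\to X$ as in
the definition. By induction $U\to X$ is a surjective submersion. So
is $U\to T$, and hence so is $X\to T$. In the general case take an
atlas $V\to\Y$, which is a $k$-cover. By (ii) there is a $(k-1)$-cover
$U\to\X_V$ from a manifold. The cover $U\to V$ is a surjective
submersion. So $\X_V\to V$ is a $k$-cover by (iv), and $f$ is one by
(iii).
\end{proof}

\subsection{Cubes}

An \emph{$I$-cube} $Q$ is a functor on the poset of subsets of a
finite set $I$. Put $\partial Q=\lim_{R\neq\emptyset}Q_R$, and let
$\gap Q:Q_\emptyset\to\partial Q$ be the natural map. A map of
$I$-cubes $u:Q\to Q'$ is a cube of one more dimension, with
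\[
\gap u:Q_\emptyset\longrightarrow
Q'_\emptyset\times_{\partial Q'}\partial Q .
\]
The following rules hold.
\begin{enumerate}
\item[(G1)] $\gap(vu)$ is $\gap u$ followed by a base change of
$\gap v$.
\item[(G2)] If $u'$ is the base change of $u$ along $Q''\to Q'$, then
$\gap u'$ is obtained from $\gap u$ by applying
$-\times_{Q'_\emptyset}Q''_\emptyset$.
\item[(G3)] $\gap Q$ is $\gap u$ followed by a base change of
$\gap Q'$.
\item[(G4)] The map $\partial Q\to\partial Q'$ is a composite of base
changes of the gaps of the restrictions of $u$ to the faces
$\{R:R\supseteq S\}$, $S\ne\emptyset$.
\end{enumerate}
The first three follow from the displayed formula. For the fourth,
form the limits by adjoining one vertex at a time, in order of
decreasing cardinality.

\subsection{Multiple Lie groupoids}\label{multiple}

An \emph{$n$-fold Lie groupoid} is a functor $X$ from
$(\Delta^\op)^N$ to manifolds that is the nerve of a Lie groupoid in
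each variable. We write $X_S$ for its value at the index which is $1$
on $S$ and $0$ elsewhere, and $P=X_\emptyset$ for the base. The face
$X^S$ is obtained by setting the variables outside $S$ equal to $0$.

The source maps make $S\mapsto X_S$ a contravariant cube, which
defines the corner maps. The target of the corner map of $S$ is built
from $P$ by successive base changes of the corner maps of the nonempty
proper subsets of $S$. So it is a manifold once these are surjective
submersions. By Lemma \ref{covers}\,(v) and induction, the filling
condition holds if and only if all corner maps are covers.

\emph{From now on, all multiple Lie groupoids satisfy the filling
condition \ref{filling}.}

\section{Multiple groupoids and factorizations of stacks}
\label{sec-structure}

\subsection{Mixed diagrams}

We pass from cubes to multiple groupoids one direction at a time. Let
$\Delta_+$ be $\Delta$ together with the empty ordinal $[-1]$. For
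$J\subseteq N$ define subcategories of $\Delta_+^\op$ by
\[
\mathbb I_i=\Delta^\op\quad(i\in J),\qquad
\mathbb I_i=\{[0]\to[-1]\}\quad(i\notin J).
\]
A \emph{$J$-diagram} is a functor $Z:\prod_i\mathbb I_i\to\St$ that is
a groupoid object in each variable $i\in J$. An $\emptyset$-diagram is
a cube $C$, where $C_S$ is the value at the index which is $-1$ on $S$
and $0$ elsewhere.

Call an arrow of $\mathbb I_i$ \emph{basic} if it is opposite to a
proper injection. A \emph{test} $t$ is the choice, in each direction,
of either an object or a basic arrow. It determines a cube $Z(t)$,
whose dimension is the number of arrows chosen. The \emph{standard}
choices are the source arrow $[1]\to[0]$ and the object $[0]$ if
$i\in J$. They are the arrow $[0]\to[-1]$ and the object $[-1]$ if
$i\notin J$.

\begin{definition}
A $J$-diagram $Z$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\gap Z(t)$ is a cover for every test $t$ containing an
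arrow;
\item[(A2)] the value of $Z$ at an index with $m$ entries equal to
$-1$ is an $m$-stack.
\end{enumerate}
\end{definition}

\begin{lemma}\label{standard}
It is enough to check {\rm(A1)} on tests that are standard in every
direction.
\end{lemma}

\begin{proof}
We allow nonstandard choices in one more direction $i$ at a time. In a
groupoid object every face map is a base change of the source or of
the target, and these two are equivalent through the inversion. A
basic arrow is a composite of face maps. So (G1) and (G2) give (A1)
for every basic arrow in direction $i$. Every nonstandard object has a
basic arrow to the standard one, so (G3) gives (A1) for every object
in direction $i$.
\end{proof}

Consequently the admissible $\emptyset$-diagrams are the $n$-fold
factorizations. By Subsection \ref{multiple}, the admissible
$N$-diagrams are the $n$-fold Lie groupoids.

\subsection{Main result}

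The substance of the proof is in Lemma \ref{step}.

\begin{theorem}\label{structure}
The assignment $X\mapsto(|X^S|)_{S\subseteq N}$ and the iterated
\v Cech nerve are mutually inverse equivalences between
\begin{enumerate}
\item[(a)] the category of $n$-fold Lie groupoids, and
\item[(b)] the $\infty$-category of $n$-fold factorizations.
\end{enumerate}
In particular, the latter is equivalent to an ordinary category.
\end{theorem}

\begin{proof}
Apply the next lemma once in each direction.
\end{proof}

\begin{lemma}\label{step}
Let $i\notin J$. The \v Cech nerve in direction $i$ is an equivalence
from admissible $J$-diagrams to admissible $(J\cup\{i\})$-diagrams.
\end{lemma}

\begin{proof}
Regard a $J$-diagram as a map $f:U\to Q$ of functors of the variables
other than $i$. If it is admissible, then $f$ is pointwise a cover. By
(T1), it is enough to prove the following: if $f:U\to Q$ is a
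pointwise effective epimorphism of arbitrary functors, with \v Cech
nerve $U_\bullet$, then $f$ is an admissible $J$-diagram if and only
if $U_\bullet$ is an admissible $(J\cup\{i\})$-diagram.

The source $s:U_1\to U_0=U$ is the base change of $f$ along itself.
Let $t$ be a test in the directions other than $i$, possibly without
arrows. By (G2) and Lemma \ref{covers}\,(i), (iii),
\begin{equation}\label{transfer}
\gap f(t)\text{ is a $k$-cover}\iff\gap s(t)\text{ is a $k$-cover}.
\end{equation}

Suppose that $f$ is admissible. Each $U_k$ is a limit of copies of $U$
and $Q$, so it is a groupoid object in the directions of $J$. The
standard tests of $U_\bullet$ give cubes of the form $s(t)$ or $U(t)$.
Hence (A1) follows from \eqref{transfer} and Lemma \ref{standard}. At
an index where $U$ is an $m$-stack and $Q$ an $(m+1)$-stack, $f$ is an
$m$-cover by Lemma \ref{covers}\,(v). All the $U_k$ are then
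$m$-stacks by Lemma \ref{covers}\,(ii). This is (A2).

Suppose now that $U_\bullet$ is admissible. By \eqref{transfer}, every
$\gap f(t)$ is a cover. There are three things to check.

\smallskip
\emph{$Q$ is a groupoid object in each direction $j\in J$.} Fix the
other variables, and let subscripts refer to direction $j$. Let
$[k]=A\cup B$ with $A\cap B=\{v\}$, and put
$Q'=Q_A\times_{Q_v}Q_B$. The maps
\[
U_A\to Q_A\times_{Q_v}U_v,\qquad U_B\to Q_B\times_{Q_v}U_v,\qquad
U_v\to Q_v
\]
are equivalences or of the form $\gap f(t)$. Therefore
\[
U_{[k]}=U_A\times_{U_v}U_B\longrightarrow Q'\times_{Q_v}U_v
\longrightarrow Q'
\]
is a cover. Since limits commute, its \v Cech nerve is
$U_{\bullet,A}\times_{U_{\bullet,v}}U_{\bullet,B}\simeq
U_{\bullet,[k]}$. This is also the \v Cech nerve of the effective
epimorphism $U_{[k]}\to Q_{[k]}$. By (T1), $Q_{[k]}\to Q'$ is an
equivalence.

\smallskip
\emph{Condition {\rm(A1)}.} Only the cubes $Q(t)$ remain. By (G4),
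$\partial U(t)\to\partial Q(t)$ is a cover. So is $\gap U(t)$, and
hence so is $U(t)_\emptyset\to\partial Q(t)$. This map is also the
cover $U(t)_\emptyset\to Q(t)_\emptyset$ followed by $\gap Q(t)$. By
Lemma \ref{covers}\,(iv), $\gap Q(t)$ is a cover.

\smallskip
\emph{Condition {\rm(A2)}.} At an index where $U_0$ and $U_1$ are
$m$-stacks, the cover $s$ is an $m$-cover. Then so is $f$, by
\eqref{transfer}. Composing $f$ with an atlas of $U_0$ shows that $Q$
is an $(m+1)$-stack there.
\end{proof}

We record two consequences of the proof. Let $C$ be the factorization
of $X$. First, $X$ and $C$ are restrictions of a single functor $X^+$
on $(\Delta_+^\op)^N$, which in each variable is the augmented \v Cech
nerve of a cover. Second, repeated use of \eqref{transfer} compares
the corner map of a nonempty $R\subseteq N$ with a gap of $C$, and
shows that
\begin{equation}\label{lower}
P=C_\emptyset\longrightarrow\lim_{\emptyset\ne S\subseteq R}C_S
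\quad\text{is a $0$-cover.}
\end{equation}

\subsection{Double Lie groupoids}

Let $n=2$, and write $\B$, $\Vc$, $\Hc$ for the boxes and the two side
groupoids. The factorization is a square
\[
\begin{CD}
P@>>>\A'=[P/\Hc]\\ @VVV @VVV\\ \A=[P/\Vc]@>>>\M .
\end{CD}
\]
By (T1), the cover $P\to\M$ amounts to the stacky Lie groupoid
$\D=P\times_\M P$ over $P$. The square amounts to morphisms
$j:\Vc\to\D$ and $i:\Hc\to\D$ over $P$. The base change of
$P\to\A\times_\M\A'$ along $P\times P\to\A\times\A'$ is the
multiplication map
\[
\Vc\times_P\Hc\longrightarrow\D,\qquad(g,x)\longmapsto j(g)i(x).
\]
So double Lie groupoids are the triples $(\D,j,i)$ for which this map
is a cover. The boxes are recovered as
\[
\B=(\Hc\times_P\Vc)\times_\D(\Vc\times_P\Hc).
\]
That is, a box consists of four matching edges $x,g,h,y$ and an
isomorphism $i(x)j(g)\simeq j(h)i(y)$. In particular, the abelian
group bundle of \cite{AN} consists of the automorphisms of the
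identities of $\D$. When it is trivial and all manifolds are discrete,
$\D$ is an ordinary groupoid and we recover
\cite[Theorem 1\,(b)]{AN}.

\section{Strict models of higher Lie groupoids}\label{sec-strict}

A \emph{Lie $n$-groupoid} is a simplicial manifold $Y$ whose horn maps
$Y_k\to\hom(\Lambda^k_j,Y)$ are surjective submersions for $k\geq1$
and diffeomorphisms for $k>n$. The horn space is a manifold as soon as
these conditions hold in degrees less than $k$ \cite[\S2]{He}. Two
simplicial or multiple Lie groupoids are \emph{Morita equivalent} if
their colimits in $\St$ are equivalent. A morphism is a \emph{Morita
equivalence} if it induces an equivalence of colimits.

For a simplicial stack $Y$ over a stack $\M$ and a simplicial subset
$A\subseteq\Delta^k$, put
\[
Y\langle A\rangle=\hom(A,Y)\times_{\M^A}\M .
\]
This takes unions to fiber products. We have
$Y\langle\emptyset\rangle=\M$, and $Y\langle A\rangle=\hom(A,Y)$ when
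$A$ is contractible. Let $g_k:Y_k\to Y\langle\partial\Delta^k\rangle$
be the restriction. By definition, $Y$ is a hypercover of $\M$ if all
$g_k$ are effective epimorphisms.

\subsection{The $n$-fold groupoid of a Lie $n$-groupoid}

\begin{prop}\label{box}
Let $Y$ be a Lie $n$-groupoid and $\M=|Y|$. Let
$\Delta^{N\setminus S}$ be the simplex with vertex set
$N\setminus S$. Then $C_S=Y\langle\Delta^{N\setminus S}\rangle$ is an
$n$-fold factorization of $\M$. Hence there is an $n$-fold Lie
groupoid $\square Y$, functorial in $Y$, with base $Y_{n-1}$ and
$|\square Y|\simeq|Y|$.
\end{prop}

\begin{proof}
A stalk of $Y$ is a Kan complex $Z$ with unique horn fillers above
degree $n$. The fiber of $Z\langle\partial\Delta^k\rangle$ over a map
$\partial\Delta^k\to Z$ is the Kan complex of its extensions to
$\Delta^k$, and $g_k$ is the inclusion of the vertices. So $g_k$ is
surjective on components. For $k\ge n$ it is an equivalence. Indeed,
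$Z$ has no homotopy above degree $n$, and two $k$-simplices that are
homotopic relative to the boundary are equal, by uniqueness of
fillers. By (T2), the maps $g_k$ of $Y$ are effective epimorphisms,
and $g_n$ is an equivalence.

We prove by descending induction that $g_k$ is an $(n-k-1)$-cover for
$0\le k\le n$. Let $k<n$, let $\Lambda=\Lambda^{k+1}_0$, and consider
\[
Y_{k+1}\xrightarrow{\ g_{k+1}\ }Y\langle\partial\Delta^{k+1}\rangle
\xrightarrow{\ h\ }Y\langle\Lambda\rangle .
\]
The composite is a horn map, so $h$ is an $(n-k-1)$-cover by Lemma
\ref{covers}\,(iv). Since
$\partial\Delta^{k+1}=\Lambda\cup_{\partial\Delta^k}\Delta^k$, the map
$h$ is the base change of $g_k$ along
$Y\langle\Lambda\rangle\to Y\langle\partial\Delta^k\rangle$. The
latter is a composite of base changes of maps $g_l$, hence an
effective epimorphism. Lemma \ref{covers}\,(iii) completes the
induction.

In particular $g_0:Y_0\to\M$ is an $(n-1)$-cover, so $C_N=\M$ is an
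$n$-stack. For $S\neq N$ the stack $C_S=Y_{n-|S|-1}$ is a manifold,
and its map to $\lim_{R\supsetneq S}C_R$ is $g_{n-|S|-1}$. So $C$ is a
factorization, and Theorem \ref{structure} applies.
\end{proof}

\begin{exa}\label{string}
Let $G$ be a compact, simple, simply connected Lie group. The string
$2$-group $\mathcal G$ is a group object in $1$-stacks and a circle
gerbe over $G$ \cite{SP}. Let $P$ be the disjoint union of a finite
covering of $G$ by open discs. Trivializing the gerbe over them gives
an atlas $P\to\mathcal G=*\times_{B\mathcal G}*$. This is a
factorization of $B\mathcal G$ with $\A=\A'=*$. Both sides of the
resulting double Lie groupoid are the pair groupoid of $P$. Its boxes
form a circle bundle over
\[
\{(p_1,p_2,p_3,p_4)\in P^4:\ p_1p_2^{-1}p_3p_4^{-1}=1\text{ in }G\},
\]
so they form a manifold of dimension $3\dim G+1$.
\end{exa}

\subsection{The Lie $n$-groupoid of an $n$-fold groupoid}

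Let $C$ be the factorization of an $n$-fold Lie groupoid $X$. Let
$K_k$ be the set of weakly increasing maps $a:I\to[k]$, with
$I\subseteq N$, ordered by extension. For a nonempty subset
$K\subseteq K_k$ that is closed under restriction, put
\[
C(K)=\lim_{(a:I\to[k])\in K^\op}C_{N\setminus I}.
\]
This takes unions to fiber products. The $K_k$ form a cosimplicial
poset, so $Y_k=C(K_k)$ is a simplicial stack over $C_N=|X|$. For $n=2$
its simplices are the staircases of boxes used in \cite{MT}.

\begin{prop}\label{codiag}
$Y$ is a Lie $n$-groupoid, and $|Y|\simeq|X|$.
\end{prop}

\begin{proof}
We first show that $Y_k$ is a manifold. Every element of $K_k$ extends
to one defined on all of $N$. Adjoin these total maps $a$, together
with their restrictions, in lexicographic order. The first one is
$a=0$, and it gives $C_\emptyset=P$. For a later one, put $a(0)=0$ and
\[
R=\{i\in N:a(i)>a(i-1)\}\neq\emptyset .
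\]
Then $a|_I$ has appeared earlier if and only if $R\not\subseteq I$.
Indeed, if $i\in R\setminus I$ we may lower $a(i)$ by one. Conversely,
a weakly increasing map that agrees with $a$ on $R$ is pointwise at
least $a$. Thus adjoining $a$ amounts to a base change of
\[
P\longrightarrow\lim_{S\cap R\ne\emptyset}C_S\simeq
\lim_{\emptyset\neq S\subseteq R}C_S .
\]
The two limits agree because $S\mapsto S\cap R$ is right adjoint to
the inclusion of the index posets. By \eqref{lower} this map is a
$0$-cover. So we obtain a manifold at each stage.

Adjoining to $K$ a single element $a:I\to[k]$, whose proper
restrictions lie in $K$, amounts to a base change of the cover
$C_{N\setminus I}\to\lim_{R\supsetneq N\setminus I}C_R$. Hence
$C(K')\to C(K)$ is a cover whenever $K\subseteq K'$.

For $A\subseteq\Delta^k$, let $K(A)$ consist of the empty map and the
maps whose image spans a simplex of $A$. Then
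$Y\langle A\rangle\simeq C(K(A))$, since both sides take unions to
fiber products and they agree on $\emptyset$ and on the faces of
$\Delta^k$. So all $g_k$ are covers, and $|Y|\simeq|X|$ by (T2). The
horn maps are covers too. By induction on $k$ their targets are
manifolds, so they are surjective submersions. Finally, an element of
$K_k$ takes at most $n$ values. Hence $K(\Lambda^k_j)=K_k$ for $k>n$,
and these horn maps are diffeomorphisms.
\end{proof}

\subsection{Morita equivalences}

We need a criterion in the style of Hinich \cite{Hi}.

\begin{lemma}\label{criterion}
Let $p:\mathbf C\to\mathbf D$ be a functor of $\infty$-categories.
Suppose that for each $k\ge0$ the fibers of
$\Fun([k],\mathbf C)\to\Fun([k],\mathbf D)$ are weakly contractible.
Then $p$ is the localization at the class $W$ of maps that it inverts.
\end{lemma}

\begin{proof}
Let $\Fun([k],\mathbf C)^W$ be the subcategory of pointwise $W$-maps.
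By \cite{MG}, $\mathbf C[W^{-1}]$ is the $\infty$-category associated
with the simplicial space whose $k$-th term is the classifying space
of $\Fun([k],\mathbf C)^W$. This category maps to the
$\infty$-groupoid $\Fun([k],\mathbf D)^\simeq$ with weakly
contractible fibers. So the simplicial space is the complete Segal
space of $\mathbf D$.
\end{proof}

\begin{theorem}\label{localization}
The functor $X\mapsto|X|$ exhibits the $\infty$-category of
differentiable $n$-stacks as the localization of the category of
$n$-fold Lie groupoids at the Morita equivalences.
\end{theorem}

\begin{proof}
By Theorem \ref{structure} we may consider instead the functor
$C\mapsto C_N$ on factorizations. List the subsets of $N$ as
$S_1=N,S_2,\dots,S_{2^n}=\emptyset$, with nonincreasing cardinalities.
Let $\mathbf F_m$ be the $\infty$-category of diagrams on
$\{S_1,\dots,S_m\}$ that satisfy the conditions of a factorization at
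these vertices. Then $\mathbf F_1$ consists of the $n$-stacks, and our
functor is the composite of the restrictions
$\mathbf F_m\to\mathbf F_{m-1}$.

Put $S=S_m$. For $C\in\mathbf F_{m-1}$ the stack
$M=\lim_{R\supsetneq S}C_R$ covers $C_N$, so it is differentiable. To
extend $C$ to an object of $\mathbf F_m$ is to give an $|S|$-stack
with a cover to $M$. A chain in $\mathbf F_{m-1}$ gives a chain
$M_0\to\dots\to M_k$. The fiber over it, in the sense of Lemma
\ref{criterion}, consists of the chains of $|S|$-stacks
$\X_0\to\dots\to\X_k$ with compatible covers $\X_l\to M_l$.

This fiber is nonempty: take for $\X_k$ an atlas of $M_k$, and then
for $\X_l$ an atlas of $M_l\times_{M_{l+1}}\X_{l+1}$. It has binary
coproducts, by Lemma \ref{covers}\,(i) and because $M\amalg M\to M$ is
a $0$-cover. A nonempty $\infty$-category with binary coproducts is
weakly contractible, since $x\to x\amalg x_0\leftarrow x_0$ joins the
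identity to a constant functor.

So each restriction is a localization, and every arrow of its target
lifts. A composite of such functors is the localization at the maps
that it inverts.
\end{proof}

\begin{obs}
Theorems \ref{structure} and \ref{localization} use manifolds only
through (T1), Lemma \ref{covers}, and the fact that $M\amalg M\to M$
is a $0$-cover. They therefore hold, with the same proofs, for sets
and surjections, for complex manifolds and surjective holomorphic
submersions, and for algebraic spaces and smooth surjections.
\end{obs}

\section{Symplectic multiple groupoids}\label{sec-symp}

Complexes are regarded as objects of the derived $\infty$-category,
with $H^m=H_{-m}$. We write $\tcof$ for the total cofiber of a cube.

\subsection{Relative cohomology}

Let $A$ be a functor from $(\Delta_+)^N$ to complexes. Its values at
the indices in $\{-1,0\}^N$ form a cube; let $\rel(A)$ be the total
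fiber of this cube. For $n=1$ the augmentation equalizes the two
cofaces, so their difference induces a map
$\rel(A)[1]=\cof(A^{-1}\to A^0)\to A^1$. Doing this in each direction
gives a map
\[
\delta:\rel(A)[n]\longrightarrow A^{(1,\dots,1)},
\]
natural in $A$. An element of $H^0(A^{(1,\dots,1)})$ is
\emph{multiplicative} if it is killed by $d^0-d^1+d^2$ in each
direction.

\begin{lemma}\label{delta}
Suppose that $A$ is a limit diagram in each variable, and that
$H^q(A^{\mathbf k})=0$ when $q<0$ and all $k_i\ge0$. Then $\delta$ is
an isomorphism from $H^n(\rel A)$ onto the group of multiplicative
elements.
\end{lemma}

\begin{proof}
For $n=1$, $A^{-1}$ is the product total complex of
$A^0\to A^1\to\cdots$. The fiber of its projection to $A^0$ is the
subcomplex of terms with $k\geq1$, and $\delta$ is, up to sign, the
projection to the first of these. By iteration, $\rel(A)$ is the total
complex of the $A^{\mathbf k}$ with all $k_i\ge1$. Its spectral
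sequence has $E_1^{p,q}=\bigoplus_{|\mathbf k|=p}H^q(A^{\mathbf k})$,
which vanishes unless $p\ge n$ and $q\geq0$. Hence
$H^n(\rel A)=E_2^{n,0}$.
\end{proof}

Let $C$ be the factorization of $X$, and let $\mathcal F$ be a sheaf
of abelian groups on manifolds. Put
$H^m(C,\mathcal F)=H^m(\rel R\Gamma(X^+,\mathcal F))$. This group
depends only on the cube $C$.

\begin{prop}\label{forms}
The map $\delta$ identifies $H^n(C,\mathcal F)$ with the group of
sections of $\mathcal F$ on $X_N$ that are multiplicative in all $n$
directions.
\end{prop}

\begin{proof}
The functor $R\Gamma(-,\mathcal F)$ takes colimits to limits, so Lemma
\ref{delta} applies.
\end{proof}

\subsection{Lagrangian factorizations}

Let $\Ocl$ be the sheaf of closed $2$-forms. A class
$\omega\in H^n(C,\Ocl)$ is given by an $n$-shifted closed $2$-form on
$C_N$, in the sense of \cite{PTVV,CZ}, together with coherent
trivializations on the other vertices. To say when it is
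nondegenerate, we use a duality on cubes.

For an $N$-cube $W$ of real complexes, the functor
$V\mapsto\Map(\tcof(V\otimes W),\R[n])$ takes colimits to limits; here
the tensor product is pointwise. So it is represented by a cube
$W^\vee$. Evaluating on the free cube at $S$, which is $\R$ on the
supersets of $S$ and $0$ elsewhere, gives
\[
W^\vee_S=\bigl(\tcof_{R\supseteq S}W_R\bigr)^*[n].
\]

A point $p\in P$ gives compatible base points in all values of $X^+$.
Let $V_S=T_pC_S$ be the cube of tangent complexes. By Proposition
\ref{tangent}, $\omega$ gives a map $\tcof(V\otimes V)\to\R[n]$, that
is, a map $\omega_p:V\to V^\vee$.

\begin{definition}
The class $\omega$ is a \emph{Lagrangian structure} on $C$ if
$\omega_p$ is an equivalence for all $p\in P$.
\end{definition}

The component of $\omega_p$ at $S$ depends only on the restriction of
$\omega$ to the face $\{R\supseteq S\}$, and every point of $C_S$
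comes from $P$. For $S=N$ the condition reads
$TC_N\simeq T^*C_N[n]$, which is the definition of an
\emph{$n$-shifted symplectic} form. For $|S|=n-1$ it reads
\begin{equation}\label{lagr}
TC_S\simeq\cof(TC_S\to TC_N)^*[n],
\end{equation}
which is the definition of a \emph{Lagrangian} map $C_S\to C_N$.

A \emph{symplectic $n$-fold groupoid} is an $n$-fold Lie groupoid with
a symplectic form on $X_N$ that is multiplicative in every direction.

\begin{theorem}\label{symplectic}
The map $\delta$ is a bijection from the Lagrangian structures on $C$
to the multiplicative symplectic forms on $X_N$. More precisely, for
$\omega\in H^n(C,\Ocl)$ and $p\in P$, the map $\omega_p$ is an
equivalence if and only if $\delta\omega$ is nondegenerate at the
identity box of $p$.
\end{theorem}

\begin{proof}
For a cube of complexes $V$, let $V^+$ be its iterated augmented
\v Cech nerve, and let $E(V)$ be the value of $V^+$ at $(1,\dots,1)$.
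In a stable $\infty$-category every augmented \v Cech nerve is a
colimit diagram. Tensor products commute with simplicial colimits. So
$(V^+\otimes W^+)^*$ is a limit diagram in each variable. Its map
$\delta$ gives a natural transformation
\[
\Map(V,W^\vee)\longrightarrow\Map(E(V),E(W)^*).
\]
By the Yoneda lemma this has the form
$\varphi\mapsto\theta_W\circ E(\varphi)$, for a natural map
$\theta_W:E(W^\vee)\to E(W)^*$.

\smallskip
\emph{The map $\theta_W$ is an equivalence.} Both sides take colimits
in $W$ to limits, so it is enough to consider generators. Let $W^R$ be
$\R[|R|]$ on the supersets of $R$ and $0$ elsewhere. Then
$(W^R)^\vee\simeq W^{N\setminus R}$. The nerve of $W^R$ is the
external tensor product of the nerve of the group $\R$ in the
directions of $R$ and of the constant object $\R$ in the others. It
consists of vector spaces, and $E(W^R)=\R$. So Lemma \ref{delta}
applies to the pair $(W^{N\setminus R},W^R)$, and $\delta$ is
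injective. Now $\theta_{W^R}$ is the image of the identity of
$(W^R)^\vee$. It is thus a nonzero map between lines.

\smallskip
\emph{The functor $E$ detects equivalences.} It is exact, so it
suffices to show that $E(V)=0$ implies $V=0$. The values of $V^+$ at
the indices in $\{0,1\}^N$ are retracts of $E(V)$, so they vanish. If
$V_R=0$ for all $R\subsetneq S$, then the value at the index which is
$1$ on $S$ and $0$ elsewhere is $V_S[-|S|]$. By induction all $V_S$
vanish.

\smallskip
Now let $V=T_pC$. By Proposition \ref{tangent} we have
$V^+=T_pX^+$, and in particular $E(V)=T_pX_N$. By naturality of
$\delta$, the map $T_pX_N\to T_p^*X_N$ defined by $\delta\omega$ is
$\theta_V\circ E(\omega_p)$. This proves the second assertion.

In view of Proposition \ref{forms}, it remains to see that a
multiplicative $2$-form $\alpha$ which is nondegenerate at the points
of $P$ is nondegenerate everywhere. On a Lie groupoid $G$, a
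multiplicative $2$-form defines a morphism of VB-groupoids
$TG\to T^*G$ \cite{BCO}. The fiber of a VB-groupoid at an arrow is an
extension of its side bundle at the source by its core at the target,
and at an identity this extension splits naturally. So the form is
nondegenerate at an arrow if it is so at the identities of the source
and the target. Embed each $X_S$ in $X_N$ by identities. For $i\in S$,
the source and target in direction $i$ of a point of $X_S$ lie in
$X_{S\setminus\{i\}}$. By induction on $|S|$, the form $\alpha$ is
nondegenerate at all points of $X_S$.
\end{proof}

\subsection{Symplectic double groupoids}

\begin{theorem}\label{existence}
Let $\M$ be a $2$-shifted symplectic $2$-stack. Let $\A\to\M$ and
$\A'\to\M$ be Lagrangian covers by $1$-stacks, possibly equal. Then
there is a symplectic double groupoid whose side groupoids present
$\A$ and $\A'$, and whose diagonal is $\M$ with the given form.
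Conversely, the side groupoids of any symplectic double groupoid give
Lagrangian covers of its diagonal.
\end{theorem}

\begin{proof}
The converse is contained in Theorem \ref{symplectic}. For the direct
statement, put $\Q=\A\times_\M\A'$. It is a $1$-stack by Lemma
\ref{covers}\,(ii), (v), and every atlas $P\to\Q$ gives a
factorization $C$ of $\M$. The form on $\M$ has two trivializations on
$P$, coming from $\A$ and $\A'$. They differ by a class in
$H^1(P,\Ocl)=H^3(P,\R)$. If $P$ is a disjoint union of discs, we can
therefore choose a homotopy between them on each disc, and obtain
$\omega\in H^2(C,\Ocl)$. By hypothesis $\omega_p:V\to V^\vee$ is an
equivalence at the three nonempty vertices. We must arrange this at
the vertex $\emptyset$.

Present $\Q$ by a Lie groupoid, and let $x$ be one of its objects.
Then $T_x\Q$ is the two-term complex given by the anchor at $x$. Let
$U_x$ be a small disc through $x$, complementary to the orbit at $x$
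and transverse to all the orbits that it meets. Thus
$T_xU_x\simeq H_0(T_x\Q)$. Add further discs to make an atlas, and
choose $\omega$ as above. At the point $x$ we have
\[
V_\emptyset=T_xU_x,\qquad
V^\vee_\emptyset=\fib(T_xU_x\to T_x\Q)^*=H_1(T_x\Q)^* .
\]
The composite
$V_\emptyset\to V_\emptyset^\vee\to\partial V^\vee\simeq\partial V
=T_x\Q$ is the natural map, which is an isomorphism on $H_0$. So
$V_\emptyset\to V^\vee_\emptyset$ is injective. Taking Euler
characteristics in \eqref{lagr} gives
$2\chi(T\A)=\chi(T\M)=2\chi(T\A')$. Hence $\chi(T_x\Q)=0$, the two
spaces have the same dimension, and $\omega_x$ is an equivalence.

By Theorem \ref{symplectic}, the set of points $p$ at which $\omega_p$
is an equivalence is open. Shrink $U_x$ so that it lies in this set.
The images of the $U_x$ form an open covering of the orbit space,
which is second countable. Let $P$ be the disjoint union of countably
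many of them that cover, each with its chosen homotopy. Then $P\to\Q$
is an atlas. The resulting class is a Lagrangian structure, because
$\omega_p$ does not change when $P$ is replaced by a neighborhood of
$p$. Theorems \ref{structure} and \ref{symplectic} finish the proof.
\end{proof}

\begin{exa}\label{BD}
Let $D$ be a Lie group whose Lie algebra $\mathfrak d$ has a
nondegenerate invariant symmetric form. The associated $2$-form on
$D\times D$ and the Cartan $3$-form make $BD$ a $2$-shifted symplectic
stack \cite{CZ}. \emph{It is the diagonal of a symplectic double
groupoid if and only if $\mathfrak d$ has a Lagrangian subalgebra.}

Indeed, let $G\to D$ integrate such a subalgebra $\mathfrak g$. Then
$BG\to BD$ is a cover by Lemma \ref{covers}\,(iv). Both forms vanish
on $G$, and \eqref{lagr} reads
$\mathfrak g\simeq(\mathfrak d/\mathfrak g)^*$. Conversely, let
$\A\to BD$ be a Lagrangian cover by a $1$-stack, and let
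$\varphi:\mathfrak a\to\mathfrak d$ be the induced map from an
isotropy Lie algebra of $\A$. By \eqref{lagr}, the sequence
$\mathfrak a\xrightarrow{\varphi}\mathfrak d
\xrightarrow{\varphi^*}\mathfrak a^*$ is exact. So
$\varphi(\mathfrak a)$ is a Lagrangian subalgebra.

This covers $D=K\times K$, for $K$ compact and simple with opposite
forms on the two factors, although $\mathfrak d$ is then not the
double of a Lie bialgebra. It also covers the connected double $D$ of
any Poisson group $G$, whereas the double groupoid of \cite{LW}
satisfies the filling condition only when $D=GG^*$.
\end{exa}

\appendix
\section{Tangent complexes}

Tangent complexes of geometric stacks are well known; see
\cite{Si,PTVV}. We include a construction in our setting, with the
naturality that we need.

\begin{prop}\label{tangent}
There is a functor $(\X,x)\mapsto T_x\X$, from pointed differentiable
stacks to real complexes with finite-dimensional total homology, which
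extends the tangent space of manifolds and has these properties.
\begin{enumerate}
\item[(i)] It preserves base changes of covers.
\item[(ii)] Evaluation of forms at a point extends to a natural map
$R\Gamma(\X,\Ocl)\to(T_x\X\otimes T_x\X)^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbf G$ be the category of germs of pointed manifolds. A
pointed stack defines a presheaf of spaces $\X_x$ on $\mathbf G$,
namely the germs of pointed maps to $\X$. This construction preserves
finite limits, and takes manifolds to representable presheaves. It
takes a pointed cover to a map that is objectwise surjective on
components, since a submersion has a local section through each point.
So it takes the augmented \v Cech nerve of a pointed cover to a
colimit diagram. For a functor $F$ from $\mathbf G$ to complexes, let
$F_!$ be its colimit-preserving extension to presheaves. Put
$T_x\X=T_!\X_x$.

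(i). For a pointed map $f:\X\to\Y$ let $T_f=\fib(T_x\X\to T_y\Y)$. We
show by induction on $k$ that $T_f$ is invariant under pointed base
change when $f$ is a $k$-cover. The case $k=-1$ is trivial. Consider
first base change along a map of manifolds. Choose a pointed
$(k-1)$-cover $a:U\to\X$ such that $fa$ is a submersion. In the fiber
sequence $T_a\to T_{fa}\to T_f$ the first two terms are invariant, and
hence so is the third.

In general, $\Y_y$ is the colimit of the germs $U\to\Y_y$. So $T_f$ is
the colimit of the $T_{f_U}$, where $f_U$ is the base change of $f$ to
$U$. By the previous case, all maps in this diagram are equivalences.
The index category has the one-point germ as an initial object. Hence
$T_f$ is the tangent complex of the fiber of $f$ over $y$, which is
invariant under base change. Applying this to an atlas shows, by
induction, that the homology of $T_x\X$ is finite-dimensional.

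(ii). Restriction to germs, followed by evaluation, gives a natural
map
\[
R\Gamma(\X,\Ocl)\longrightarrow
\lim_{(U,u)\to\X_x}(T_uU\otimes T_uU)^*
=\bigl((T\otimes T)_!\X_x\bigr)^* .
\]
The natural map $(T\otimes T)_!\X_x\to T_x\X\otimes T_x\X$ is an
equivalence for manifolds. For a $k$-stack, the \v Cech nerve of a
pointed atlas consists of $(k-1)$-stacks, and both sides commute with
its colimit. By induction the map is an equivalence for every
differentiable stack.
\end{proof}

\begin{thebibliography}{PTVV}

\bibitem[Al]{Al} D. \'Alvarez, \emph{Transitive Courant algebroids and
double symplectic groupoids}, Int. Math. Res. Not. (2024).

\bibitem[AGJ]{AGJ} D. \'Alvarez, M. Gualtieri and Y. Jiang,
\emph{Symplectic double groupoids and the generalized K\"ahler
potential}, arXiv:2407.00831.

\bibitem[AKR]{AKR} D. \'Alvarez, K. Krishna and S. Ronchi,
\emph{Morphisms of double Lie groupoids: a simplicial approach},
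arXiv:2609.32553.

\bibitem[ADH]{ADH} A. Amabel, A. Debray and P. Haine,
\emph{Differential cohomology: categories, characteristic classes, and
connections}, arXiv:2109.12250.

\bibitem[AN]{AN} N. Andruskiewitsch and S. Natale, \emph{The structure
of double groupoids}, J. Pure Appl. Algebra \textbf{213} (2009);
arXiv:math/0602497.

\bibitem[AOT]{AOT} N. Andruskiewitsch, J. Ochoa Arango and
A. Tiraboschi, \emph{On slim double Lie groupoids}, Pacific J. Math.
\textbf{256} (2012); arXiv:0808.3147.

\bibitem[BCSS]{BCSS} J. Baez, A. Crans, U. Schreiber and D. Stevenson,
\emph{From loop groups to 2-groups}, Homology Homotopy Appl.
\textbf{9} (2007).

\bibitem[BP]{BP} D. Blanc and S. Paoli, \emph{Segal-type algebraic
models of $n$-types}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem[BM]{BM} R. Brown and K. Mackenzie, \emph{Determination of a
double Lie groupoid by its core diagram}, J. Pure Appl. Algebra
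\textbf{80} (1992), 237--272.

\bibitem[BCD]{BCD} M. Bullejos, A. Cegarra and J. Duskin, \emph{On
cat$^n$-groups and homotopy types}, J. Pure Appl. Algebra \textbf{86}
(1993).

\bibitem[BCO]{BCO} H. Bursztyn, A. Cabrera and C. Ortiz, \emph{Linear
and multiplicative 2-forms}, Lett. Math. Phys. \textbf{90} (2009).

\bibitem[CHR]{CHR} A. Cegarra, B. Heredia and J. Remedios,
\emph{Double groupoids and homotopy 2-types}, Appl. Categ. Structures
\textbf{20} (2012); arXiv:1003.3820.

\bibitem[CZ]{CZ} M. Cueca and C. Zhu, \emph{Shifted symplectic higher
Lie groupoids and classifying spaces}, Adv. Math. \textbf{413} (2023).

\bibitem[E]{E} C. Ehresmann, \emph{Cat\'egories structur\'ees}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{80} (1963).

\bibitem[EGV]{EGV} T. Everaert, J. Goedecke and T. Van der Linden,
\emph{Resolutions, higher extensions and the relative Mal'tsev axiom},
J. Algebra \textbf{371} (2012).

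\bibitem[He]{He} A. Henriques, \emph{Integrating $L_\infty$-algebras},
Compos. Math. \textbf{144} (2008).

\bibitem[Hi]{Hi} V. Hinich, \emph{Dwyer--Kan localization revisited},
Homology Homotopy Appl. \textbf{18} (2016).

\bibitem[LWX]{LWX} Z.-J. Liu, A. Weinstein and P. Xu, \emph{Manin
triples for Lie bialgebroids}, J. Differential Geom. \textbf{45}
(1997).

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Spaces with finitely many
non-trivial homotopy groups}, J. Pure Appl. Algebra \textbf{24}
(1982).

\bibitem[LW]{LW} J.-H. Lu and A. Weinstein, \emph{Groupo\"\i des
symplectiques doubles des groupes de Lie--Poisson}, C. R. Acad. Sci.
Paris \textbf{309} (1989).

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math.
Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem[Ma]{Ma} K. Mackenzie, \emph{Double Lie algebroids and
second-order geometry, I}, Adv. Math. \textbf{94} (1992).

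\bibitem[MG]{MG} A. Mazel-Gee, \emph{The universality of the Rezk
nerve}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem[MT]{MT} R. Mehta and X. Tang, \emph{From double Lie groupoids
to local Lie 2-groupoids}, Bull. Braz. Math. Soc. \textbf{42} (2011).

\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi,
\emph{Shifted symplectic structures}, Publ. Math. IH\'ES \textbf{117}
(2013).

\bibitem[Pr]{Pr} J. Pridham, \emph{Presenting higher stacks as
simplicial schemes}, Adv. Math. \textbf{238} (2013).

\bibitem[Ra]{Ra} A. Ranicki, \emph{Algebraic $L$-theory and
topological manifolds}, Cambridge Univ. Press, 1992.

\bibitem[Sa]{Sa} P. Safronov, \emph{Poisson--Lie structures as shifted
Poisson structures}, Adv. Math. \textbf{381} (2021).

\bibitem[SP]{SP} C. Schommer-Pries, \emph{Central extensions of smooth
2-groups and a finite-dimensional string 2-group}, Geom. Topol.
\textbf{15} (2011).

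\bibitem[Si]{Si} C. Simpson, \emph{Algebraic (geometric) $n$-stacks},
arXiv:alg-geom/9609014.

\bibitem[Z]{Z} C. Zhu, \emph{$n$-groupoids and stacky groupoids}, Int.
Math. Res. Not. (2009).

\end{thebibliography}

\end{document}
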